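# On the Complexity of the Symmetric Nonnegative Inverse Eigenvalue Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetric nonnegative inverse eigenvalue problem (SNIEP) asks which lists of $n$ real numbers are spectra of symmetric matrices with nonnegative entries. Finitely many polynomial inequalities describe these lists. We study how complicated such a description has to be. We prove that the problem is universal: every compact semialgebraic set is a limit of affine sections of the set of realisable lists, for one fixed $n$. As a consequence, for infinitely many $n$, every description by polynomial inequalities has degree $2^{\Omega(n)}$. We also prove that realisability is ETR-complete for rational eigenvalues given by arithmetic circuits.

## 1 Introduction

Symmetric nonnegative matrices describe weighted graphs and, up to scaling and diagonal similarity, reversible Markov chains. The SNIEP asks for a characterisation of their spectra. It goes back at least to Fiedler [7] and is one of the main variants of the nonnegative inverse eigenvalue problem [11].

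For $n\le4$ the answer is simple: a list $\lambda_1\ge\dots\ge\lambda_n$ is realisable iff $\sum_i\lambda_i\ge0$ and $\lambda_1+\lambda_n\ge0$. For every $n$, quantifier elimination guarantees some answer in terms of polynomial inequalities [5]. The question is whether a manageable answer exists for general $n$.

This paper shows that it does not, in three senses (see Table 1).

- Affine sections of the set of realisable lists approximate any compact semialgebraic set, and the order $n$ does not depend on the accuracy.
- Every polynomial criterion needs exponential degree, however many inequalities and case distinctions it uses.
- Realisability of lists given by arithmetic circuits is complete for the existential theory of the reals.

The difficulty is that an instance consists of eigenvalues alone. We cannot prescribe a single entry of the matrix, or even a zero. We therefore work very close to lists whose realisations must split into small blocks. First-order changes of the eigenvalues then measure the couplings between the blocks. Nonnegativity makes different couplings compete for a common budget, and this competition can express arbitrary polynomial equations.

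**Related work.** Johnson, Laffey and Loewy [10] separated the SNIEP from its counterpart for arbitrary nonnegative matrices with real spectrum. Results for $n=5$ include [9, 18], and Ellard and Šmigoc [6] unify many sufficient conditions. Brannan and Clark [5] discuss semialgebraic descriptions. We know of no earlier superpolynomial lower bound on their degree.

The closest hardness result is due to Borobia and Canogar [4]. Their reduction from Partition shows NP-hardness and also applies to the SNIEP. Like them, we use a repeated Perron root and the trace to split a matrix into blocks. Liu [12] recently proved that minimal positive realisation is ETR-complete. That reduction uses directed cycles in nonsymmetric Hessenberg matrices.

We join blocks along their Perron vectors as in [7, 17]. Our encoding of arithmetic is von Staudt's construction, which underlies Mnëv's universality theorem [14]. Herrmann, Sokoli and Ziegler [8] used it with cross products in $\mathbb R^3$. Replacing infinitesimals by repeated squaring is standard, see e.g. [16].

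## 2 Preliminaries

We write $\|\cdot\|$ for the Frobenius norm, $J$ for an all-ones matrix, and $x^{[k]}$ for $k$ copies of $x$ in a list. A number is added to a list entrywise. A statement holds *for $\varepsilon_0\gg\dots\gg\varepsilon_k$* if it holds for all sufficiently small $\varepsilon_0>0$, then all sufficiently small $\varepsilon_1>0$, and so on. Each threshold may depend on the earlier choices.

### 2.1 Symmetric matrices

A matrix is *Metzler* if its off-diagonal entries are nonnegative. For $d\in\mathbb R^m$, let $\mathcal S(d)\subseteq\mathbb R^m$ consist of the spectra, in any order, of symmetric Metzler matrices $X$ with $X_{ii}\ge d_i$ for all $i$. The SNIEP concerns the set $\mathcal S_n:=\mathcal S(0^{[n]})$. It is closed, because the spectrum determines $\|X\|$.

Up to a permutation, a symmetric Metzler matrix is a direct sum of irreducible matrices, its *components*. The largest eigenvalue of a component, its *Perron root*, is simple. It has a positive unit eigenvector, the *Perron vector*.

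The *compression* of a matrix $B$ to a subspace is $U^{\mathsf T}BU$, where the columns of $U$ are an orthonormal basis of the subspace.

**Lemma 1** (Mathias [13]). *Let the spectra of the symmetric matrices $H_1,H_2$ be at distance at least $\gamma>0$. Then the ordered eigenvalues of $\left(\begin{smallmatrix}H_1&R\\R^{\mathsf T}&H_2\end{smallmatrix}\right)$ and of $H_1\oplus H_2$ differ by at most $\|R\|^2/\gamma$.*

In particular, let $X,B$ be symmetric, and let the eigenvalue $\lambda$ of $X$ be at distance at least $\gamma\ge4\|B\|$ from the others. Under the perturbation $B$, the copies of $\lambda$ move by the eigenvalues of the compression of $B$ to the $\lambda$-eigenspace, up to an error of $2\|B\|^2/\gamma$.

### 2.2 Existential theory of the reals

ETR, also written $\exists\mathbb R$, is the class of problems that reduce in polynomial time to the truth of existential sentences over the ordered field $\mathbb R$. An *arithmetic circuit* computes a polynomial from variables and the constant $1$ using $+,-,\times$. Its size counts inputs and gates. We use two known facts.

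**(E1)** Deciding whether an integer polynomial of degree at most four has a zero in $[-1,1]^l$ is ETR-hard. This follows from [15, Lemma 3.9]; for the box version see the appendix of [19].

**(E2)** Take an existential formula with $q$ quantified variables, whose polynomials have bounded degree and integer coefficients of at most $\tau$ bits. It is equivalent to a quantifier-free formula of degree $2^{O(q)}$. If the number of free variables is bounded, the new coefficients have $\tau2^{O(q)}$ bits [2, Thm. 14.16].

## 3 Problem landscape

**Criteria.** A *criterion* for $\mathcal S_n$ is a finite Boolean combination of real polynomial inequalities that defines $\mathcal S_n$. Its *degree* is the largest degree of its polynomials. Considering only ordered lists would change nothing, as a criterion can distinguish the $n!$ orders by linear inequalities.

**The decision problem.** In *circuit-SNIEP*, we are given $\lambda\in\mathbb Q^n$, with each numerator and denominator computed by a variable-free arithmetic circuit. The question is whether $\lambda\in\mathcal S_n$. An input with a zero denominator is a no-instance.

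| | Lower bound | Upper bound |
|---|---|---|
| Affine sections | universal [Thm. 3] | semialgebraic |
| Degree of a criterion | $2^{\Omega(n)}$ for infinitely many $n$ [Thm. 11] | $2^{O(n^2)}$ [Prop. 2] |
| Circuit-SNIEP | ETR-hard [Thm. 12] | in ETR [Prop. 2] |

*Table 1. Overview of the results.*

**Proposition 2.** *The set $\mathcal S_n$ has a criterion of degree $2^{O(n^2)}$, and circuit-SNIEP is in ETR.*

*Proof.* We have $\lambda\in\mathcal S_n$ iff some $U$ satisfies $U^{\mathsf T}U=I$ and, entrywise, $U\operatorname{diag}(\lambda)U^{\mathsf T}\ge0$. The first claim follows from (E2). For the second, add one quantified variable per gate and per eigenvalue. ∎

## 4 The expressiveness of symmetric spectra

The main result of this section is the following.

**Theorem 3.** *For every compact semialgebraic set $K\subseteq[0,1]^k$ there is an $n$ with the following property. For each $\delta>0$, some affine map $\Lambda:\mathbb R^k\to\mathbb R^n$ satisfies*
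$$K\ \subseteq\ \{t\in[0,1]^k:\Lambda(t)\in\mathcal S_n\}\ \subseteq\ \{t:\operatorname{dist}(t,K)<\delta\}.$$
*If $K$ has the form*
$$K_F:=\{t\in[0,1]^k:\exists s\in[-1,1]^l.\ F(t,s)=0\},$$
*where $F$ has a circuit of size $\ell\geq k+l$, then we can take $n=O(\ell)$.*

We pass through a geometric problem.

**Definition 4** (Vector system). A *vector system* consists of a graph $(V,E)$ with $V=\{1,\dots,N\}$, a partition of $V$ into triangles of the graph, and *bounds* $b\in[0,1]^E$ that vanish on the edges of these triangles. A *solution* is a family of unit vectors $x_i\in\mathbb R^3$ with $|\langle x_i,x_j\rangle|\le b_{ij}$ for all $ij\in E$. It is *acute* if also $\langle x_i,x_j\rangle\ge0$ for all $ij\in E$.

**Lemma 5.** *From a circuit of size $\ell\ge k+l$ for $F$, one can compute in polynomial time a vector system with $N+|E|=O(\ell)$, whose bounds $b(t)$ are rational affine functions of $t\in[0,1]^k$. It has an acute solution if $t\in K_F$, and no solution otherwise.*

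**Proposition 6.** *Fix the graph and the partition of a vector system, and let $n=30(N+|E|)$. There are explicit affine maps $\Lambda_\varepsilon:\mathbb R^E\to\mathbb R^n$, indexed by $\varepsilon=(\varepsilon_0,\dots,\varepsilon_3)$, with the following property. Let $\mathcal B$ be a compact set of bounds that admit no solution. Then, for $\varepsilon_0\gg\dots\gg\varepsilon_3$:*

1. *for all bounds $b$ with an acute solution, $\Lambda_\varepsilon(b)$ is the spectrum of a symmetric matrix with positive entries;*
2. *for all $b\in\mathcal B$, we have $\Lambda_\varepsilon(b)\notin\mathcal S_n$.*

Section 5 constructs these maps. The lemmas of Sections 4 and 5 are proved in Appendix A.

*Proof of Theorem 3.* For $K=K_F$, apply Lemma 5 and then Proposition 6 with
$$\mathcal B=\{b(t):t\in[0,1]^k,\ \operatorname{dist}(t,K)\ge\delta\}.$$

A general $K$ is a finite union $\bigcup_i\bigcap_j\{p_{ij}\ge0\}$ [3, Thm. 2.7.2]. Scale the $p_{ij}$ so that their coefficients lie in $[-1,1]$ and $p_{ij}\le1$ on the cube. Then $K=K_F$ for $F=\prod_i\sum_j(p_{ij}-s_{ij}^2)^2$. To obtain an integer polynomial, write each coefficient of each $p_{ij}$ as $2t'-1$ for a new coordinate $t'\in[0,1]$. Argue as before, keeping the new coordinates fixed. ∎

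## 5 From vector systems to spectra

We build $\Lambda_\varepsilon$ in three steps. Let $C$ be the adjacency matrix of the 5-cycle. Its eigenvalues are $2$ and the double eigenvalues
$$\alpha=\tfrac{\sqrt5-1}2,\qquad\beta=-\tfrac{\sqrt5+1}2 .$$

**Classes and weights.** The *classes* are the singletons $\{i\}\subseteq V$, the edges, and $V$ itself. A *port* is a pair $(i,c)$ of a vertex and a class containing it. There are $G=2(N+|E|)$ ports. Let $r_i\ge4$ be the number of classes containing $i$, and let $Q=\prod_i(r_i-1)$.

Number the $h$ classes by $j(c)\in\{0,\dots,h-1\}$. Put $L=40hNQ$ and $w_c=L^h+L^{j(c)}$. Comparing digits in base $L$ gives, for integers $a_c$ with $|a_c|\le20NQ$,
$$\textstyle\sum_ca_cw_c=0\ \Longrightarrow\ a_c=0\text{ for all }c. \tag{1}$$
Define
$$\mu_i=\frac1{r_i-1}\sum_{c\ni i}w_c,\qquad v_{i,c}=\sqrt{1-w_c/\mu_i}.$$
By (1), the $\mu_i$ are distinct. We have $w_c\le L^h(1+1/L)<\mu_i$, so $v_i=(v_{i,c})_{c\ni i}$ is a positive unit vector.

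**Sharing a budget.** Consider pairs $(z,y)$ with $z\in\mathbb R^G$ and $y=(y_c)_c$, where $y_c\in\mathbb R^{2|c|}$. Let $\mathcal T$ be the set of pairs for which there are

- a symmetric Metzler matrix $Z$ with spectrum $z$, indexed by the ports, and
- symmetric matrices $Y_c$ with spectra $y_c$, made of $2\times2$ blocks $Y_{c,ij}$ for $i,j\in c$,

such that, for all ports $g=(i,c)$ and $g'=(j,c)\ne g$,
$$|\operatorname{tr}Y_{c,ii}|\le2(Z_{gg}+w_c),\qquad\|Y_{c,ij}\|\le2\alpha Z_{gg'}. \tag{2}$$
The first inequality is also required for singleton classes.

For an edge $e=ij$, put
$$\tau_e=\frac{2\alpha-v_{i,V}v_{j,V}\,b_e}{2v_{i,e}v_{j,e}}>0 .$$
We define $y(b)$ and $z_{\varepsilon_0,\varepsilon_1}$ by
$$y_{\{i\}}=(0,0),\qquad y_e=\tau_e\cdot(3,-1,-1,-1),\qquad y_V=\big((\tfrac N3-\tfrac12)^{[3]},\,(-\tfrac12)^{[2N-3]}\big),$$
$$z_{\varepsilon_0,\varepsilon_1}=\big(\varepsilon_1(N-1+\varepsilon_0),\ (-\varepsilon_1)^{[N-1]},\ (-\mu_1)^{[r_1-1]},\dots,(-\mu_N)^{[r_N-1]}\big).$$
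Intuitively, $z$ gives every pair of vertices the same budget. The class $e$ consumes a prescribed share of it. The remainder bounds an inner product stored in $Y_V$.

**Lemma 7.** *Let $\mathcal B$ be a compact set of bounds that admit no solution. For all sufficiently small $\varepsilon_0,\varepsilon_1>0$ and all $b\in\mathcal B$, we have $(z_{\varepsilon_0,\varepsilon_1},\varepsilon_1y(b))\notin\mathcal T$.*

**From several matrices to one.** We replace each port by a weighted pentagon. Let
$$X^0=\bigoplus_{(i,c)}w_c(C-2I).$$
This matrix has order $m=5G$. Let $d$ be its diagonal. Perturbations of $X^0$ carry $Z$ on the kernel and $Y_c$ on the eigenspace of $w_c(\alpha-2)$. Keeping the eigenvalues $w_c(\beta-2)$ from splitting enforces (2). Accordingly, define
$$P_\eta(z,y)=\Big(\eta z,\ \ \big(w_c(\alpha-2-\tfrac{\eta\alpha}2)+\eta y_c\big)_c,\ \ \big((w_c(\beta-2-\tfrac{\eta\beta}2))^{[2|c|]}\big)_c\Big)\in\mathbb R^m .$$

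**Lemma 8.** *If a compact set is disjoint from $\mathcal T$, then its image under $P_\eta$ is disjoint from $\mathcal S(d)$ for all sufficiently small $\eta>0$.*

**Removing the diagonal bounds.** We replace each of the $m$ indices by a triangle, which is recognisable by its negative eigenvalues. Let $a_i=\frac13+\frac i{6(m+1)}\in(\frac13,\frac12)$ and
$$T_\eta(\lambda)=(1+\eta\lambda_i,\ -a_i-\eta d_i,\ a_i-1)_{1\le i\le m}\in\mathbb R^{3m}.$$

**Lemma 9.** *If a compact set is disjoint from $\mathcal S(d)$, then its image under $T_\eta$ is disjoint from $\mathcal S_{3m}$ for all sufficiently small $\eta>0$.*

Finally, put
$$\Lambda_\varepsilon(b)=T_{\varepsilon_3}\big(P_{\varepsilon_2}(z_{\varepsilon_0,\varepsilon_1},\,\varepsilon_1y(b))\big).$$

**Lemma 10.** *For $\varepsilon_0\gg\dots\gg\varepsilon_3$ and all bounds $b$ with an acute solution, $\Lambda_\varepsilon(b)$ is the spectrum of a symmetric matrix with positive entries.*

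*Proof of Proposition 6.* The map $\Lambda_\varepsilon$ is affine, and $3m=30(N+|E|)$. Item 1 is Lemma 10. Item 2 follows by applying Lemmas 7, 8 and 9 in turn, since affine images of compact sets are compact. ∎

## 6 The complexity of the SNIEP

### 6.1 Degree of criteria

**Theorem 11.** *There is a $c>0$ such that, for infinitely many $n$, every criterion for $\mathcal S_n$ has degree at least $2^{cn}$.*

*Proof.* Apply Theorem 3 to the curve $K=\{t\in[0,1]^2:t_2=t_1^{2^j}\}$. Repeated squaring gives $n=O(j)$. It suffices to show that any criterion for $\mathcal S_n$ has degree $D\ge2^j$. By Proposition 2, this also forces $n\to\infty$ as $j\to\infty$.

For each $\delta$, compose the polynomials of the criterion with the map $\Lambda$ from Theorem 3. Replace identically zero results by $1$, and scale each coefficient vector to norm one. Along some sequence $\delta\to0$, these polynomials converge to nonzero polynomials $q_1,\dots,q_s$ of degree at most $D$.

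Take $t\in K$ and $t'\in[0,1]^2\setminus K$. For small $\delta$, the criterion accepts $\Lambda(t)$ and rejects $\Lambda(t')$. Hence one of the scaled polynomials has a zero on the segment $[t,t']$. In the limit, $\prod_iq_i$ has a zero on this segment. Since $t'$ can be arbitrarily close to $t$, the product vanishes at $t$.

Thus some $q_i$ vanishes at infinitely many points of $K$. It is then divisible by $t_2-t_1^{2^j}$, so $D\ge2^j$. ∎

### 6.2 Deciding realisability

**Theorem 12.** *Circuit-SNIEP is ETR-complete.*

*Proof.* Membership is Proposition 2. For hardness, apply Lemma 5 with $k=0$ to an instance of (E1). We obtain rational bounds $b$. Define two sets of tuples $(\varepsilon_0,\dots,\varepsilon_4)$:

- $W^+$: some symmetric matrix with spectrum $\Lambda_\varepsilon(b)$ has all entries at least $\varepsilon_4$;
- $W^-$: no list in $\mathcal S_n$ is within Euclidean distance $\varepsilon_4$ of $\Lambda_\varepsilon(b)$.

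On $W^+$, every list within distance $\varepsilon_4$ of $\Lambda_\varepsilon(b)$ is realisable, using the same eigenvectors. By Proposition 6 and closedness of $\mathcal S_n$, tuples with $\varepsilon_0\gg\dots\gg\varepsilon_4$ lie in $W^+$ for a yes-instance and in $W^-$ for a no-instance. It remains to compute one suitable tuple.

The set $W^+$ and the complement of $W^-$ have existential definitions of polynomial size and bounded degree. In these, $\sqrt5$ and the $v_{i,c}$ are quantified variables. By (E2), both sets are determined by the signs of integer polynomials in five variables, of degree below $D$ and with coefficients of modulus below $2^D$. Here $D=2^p$, and $p$ is a fixed polynomial in the input size.

Put $\delta=2^{-8D}$ and $\varepsilon_j=\delta^{D^j}$. This substitution sends distinct monomials to distinct powers of $\delta$. In each polynomial, the lowest power comes from the monomial that dominates for $\varepsilon_0\gg\dots\gg\varepsilon_4$. It also determines the sign at our tuple, because $D^52^D\delta<1$. So our tuple lies in $W^+$ for a yes-instance and in $W^-$ for a no-instance. Circuits compute it with $O(p)$ squarings.

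Finally, we approximate $\sqrt5$ and the $v_{i,c}$. They are square roots of positive rationals $a$ of polynomial bit-size. The Newton step $x\mapsto(x+a/x)/2$ squares the ratio $(x-\sqrt a)/(x+\sqrt a)$. Hence polynomially many steps from $x=1$ yield a rational list within distance $\varepsilon_4$ of $\Lambda_\varepsilon(b)$. We output circuits for its numerators and denominators. ∎

Theorem 12 also limits algorithms that take the eigenvalues as exact real numbers. Suppose realisability could be decided with polynomially many arithmetic operations, comparisons and guessed bits, using rational constants. Then $\mathrm{ETR}\subseteq\mathrm{NP}^{\mathrm{PosSLP}}$, where PosSLP is the problem of testing whether a circuit computes a positive integer [1].

## 7 Conclusions

We have shown that the spectra of symmetric nonnegative matrices are universal for compact semialgebraic sets, up to arbitrarily small error at fixed order. They admit no polynomial criteria of subexponential degree, and recognising them from circuits is ETR-complete.

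Our reduction uses doubly exponentially small numbers. It therefore does not prove ETR-hardness for eigenvalues written in binary, where the best lower bound we know remains NP-hardness [4]. Theorems 3 and 11 do not depend on an encoding. The gap between the degree bounds $2^{\Omega(n)}$ and $2^{O(n^2)}$ also remains open.

## A Full proofs

### A.1 Proof of Lemma 5

*The frame.* Start with vertices $e_1,e_2,e_3$, pairwise joined with bound $0$. Join a vertex $f$ to them with bounds $\frac3{13},\frac{12}{13},\frac4{13}$. The squares of these bounds sum to one. So, up to signs and an orthogonal map, every solution assigns the standard basis to $e_1,e_2,e_3$ and $(3,12,4)/13$ to $f$.

View nonzero vectors, up to scaling, as points or lines of the projective plane, with orthogonality as incidence. The join of two distinct points, or the meet of two distinct lines, is forced by one new vertex and two edges with bound $0$.

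Write $(x,y)$ for the point with vector $(3x,12y,4)$. The frame consists of $(0,0)$, $(1,1)$ and the horizontal and vertical points at infinity. From these we construct the line at infinity, and hence parallels. This gives the axes and the points $(1,0)$, $(0,1)$ and $(-1,0)$.

*Arithmetic.* The point $(x,0)$ represents the number $x$. Given $(x,0)$ and $(y,0)$, use parallels to construct $(y,1)$ and $(0,y)$. Through these two points, draw the parallels to the line joining $(0,1)$ and $(x,0)$. They meet the horizontal axis in $(x+y,0)$ and $(xy,0)$. For all real $x,y$, every join or meet used here involves two distinct objects. Subtraction uses multiplication by $-1$. Thus each gate costs $O(1)$ vertices and edges.

*Variables.* A variable is a vertex joined to $e_2$ with bound $0$ and to $e_1$ with a bound $\frac35\theta$, where $\theta\in[0,1]$. It can represent exactly the numbers $x$ with
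$$25x^2\le\theta^2(9x^2+16).$$
For $\theta=1$ this means $|x|\le1$. We use such a variable for each coordinate of $s$.

For each coordinate $t_j$, take variables $x_j,y_j,y_j'$ with $\theta=1$, $\theta=t_j$ and $\theta=1-t_j$, respectively. Impose
$$25y_j^2=x_j^2(9y_j^2+16),\qquad 25y_j'^2=(1-x_j)^2(9y_j'^2+16).$$
These equations force $|x_j|\le t_j$ and $|1-x_j|\le1-t_j$, so $x_j=t_j$. Conversely, they can be satisfied within the bounds when $x_j=t_j$.

To impose these equations and $F(x,s)=0$, compute the sum of their squared residuals and join the resulting point to $e_1$ with bound $0$. Finally, complete each vertex to a triangle with bounds $0$, using two fresh vertices.

The system is solvable iff $t\in K_F$. Nonzero bounds occur only on the three frame edges at $f$ and on one edge per variable. Choosing the signs of the variable vectors therefore makes a solution acute. ∎

### A.2 Weakly coupled blocks

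Lemmas 7 and 9 share the following argument. Here spectra are ordered decreasingly.

**Lemma 13.** *Let symmetric Metzler matrices $X_\nu$ converge to $X=X^1\oplus\dots\oplus X^k$. Assume that the blocks are irreducible, with a common Perron root $\rho$ and Perron vectors $u_i$. Let $\eta_\nu\downarrow0$ and $(\operatorname{spec}X_\nu-\operatorname{spec}X)/\eta_\nu\to\sigma$. Then, along a subsequence:*

1. *For $i\ne j$, the blocks $(X_\nu)_{ij}/\eta_\nu$ converge to matrices $B_{ij}\ge0$.*
2. *There is a symmetric matrix $H$ with spectrum $(\sigma_1,\dots,\sigma_k)$ and $H_{ij}=u_i^{\mathsf T}B_{ij}u_j$ for $i\ne j$.*
3. *Suppose that $X^i$ shares no eigenvalue except $\rho$ with another block. Let $s_i$ be the sum of the entries of $\sigma$ that belong to its other eigenvalues. Then $(\operatorname{tr}(X_\nu)_{ii}-\operatorname{tr}X^i)/\eta_\nu\to H_{ii}+s_i$.*

*Proof.* Write $X_\nu=D_\nu+R_\nu$, where $D_\nu$ is the block-diagonal part, and let $\delta_\nu=\|R_\nu\|\to0$. For large $\nu$, the blocks of $D_\nu$ are irreducible, and their Perron vectors tend to the $u_i$. Let $\rho I+H_\nu$ be the compression of $X_\nu$ in the basis formed by these Perron vectors.

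By Lemma 1,
$$\operatorname{spec}H_\nu=\eta_\nu(\sigma_1,\dots,\sigma_k)+o(\eta_\nu)+O(\delta_\nu^2).$$
Hence $\|H_\nu\|=O(\eta_\nu+\delta_\nu^2)$. As $R_\nu\ge0$ and the $u_i$ are positive, we also have $\delta_\nu=O(\|H_\nu\|)$. Thus $\delta_\nu=O(\eta_\nu)$. Passing to limits of $R_\nu/\eta_\nu$ and $H_\nu/\eta_\nu$ gives items 1 and 2.

For item 3, the Perron root of $(X_\nu)_{ii}$ is $\rho+(H_\nu)_{ii}$. Its other eigenvalues stay away from the rest of the spectrum of $D_\nu$, and $R_\nu$ compresses to zero on the span of their eigenvectors. By Lemma 1, they differ from the corresponding eigenvalues of $X_\nu$ by $O(\delta_\nu^2)$. Summing gives the claim. ∎

In the next three proofs we pass to subsequences without further mention. All sequences of matrices with bounded spectra are bounded.

### A.3 Proof of Lemma 7

Suppose the claim fails. Then there are sequences $\varepsilon_0,\varepsilon_1\to0$ and $b_\nu\to b\in\mathcal B$, with witnesses $Z_\nu$ and $Y_{c,\nu}$ for membership in $\mathcal T$. Let $Z_\nu\to Z$ and $Y_{c,\nu}/\varepsilon_1\to Y_c$. The spectrum of $Y_c$ is $y_c(b)$. We construct a solution for $b$, which is a contradiction.

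*The limit $Z$.* Its spectrum consists of $0^{[N]}$ and the lists $(-\mu_i)^{[r_i-1]}$. So its trace is $-\sum_{(i,c)}w_c$. By (2), its diagonal entry at $(i,c)$ is at least $-w_c$, and hence equals $-w_c$.

Consider a component that has $n_c$ ports of class $c$ and the eigenvalue $-\mu_i$ with multiplicity $k_i$. Compute its trace in two ways, multiply by $Q$ and use (1). This gives
$$n_c=\sum_{i\in c}\frac{k_i}{r_i-1}\qquad\text{for all }c.$$
The singleton classes yield $k_i=(r_i-1)n_{\{i\}}$. So the component has order $\sum_ir_in_{\{i\}}$, and its eigenvalue $0$ has multiplicity $\sum_in_{\{i\}}$. The order is positive and the Perron root is simple. Therefore exactly one $n_{\{i\}}$ is $1$, and the others are $0$.

This component has one port from each class containing $i$. Permuting ports within classes preserves the conditions defining $\mathcal T$, so we may assume that these are the ports $(i,c)$. Adding $\mu_iI$ to the component gives a nonnegative matrix of rank one with diagonal entries $\mu_i-w_c$. Hence
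$$Z=\bigoplus_i\mu_i(v_iv_i^{\mathsf T}-I).$$

*The budget.* Lemma 13 yields a symmetric Metzler matrix $H$ with spectrum $(N-1,(-1)^{[N-1]})$ and
$$H_{ii}=\lim\ \frac1{\varepsilon_1}\sum_{c\ni i}\big((Z_\nu)_{(i,c),(i,c)}+w_c\big).$$
Every summand is nonnegative and $\operatorname{tr}H=0$, so $H_{ii}=0$. By (2), all blocks $Y_{c,ii}$ have trace zero. Moreover, $H+I$ is nonnegative, of rank one and with unit diagonal, so $H=J-I$. For an edge $e=ij$, item 2 of Lemma 13 and (2) now give
$$v_{i,e}v_{j,e}\|Y_{e,ij}\|+v_{i,V}v_{j,V}\|Y_{V,ij}\|\le2\alpha.$$
The matrix $Y_e+\tau_eI$ is positive semidefinite of rank one, and both its diagonal blocks have trace $2\tau_e$. Thus $\|Y_{e,ij}\|=2\tau_e$. By the choice of $\tau_e$, we get $\|Y_{V,ij}\|\le b_e$.

*The vectors.* The matrix $Y_V+\frac12I$ is positive semidefinite of rank three. So its blocks are $M_i^{\mathsf T}M_j$ for some $3\times2$ matrices $M_i$, and $\|M_i\|=1$. In each triangle of the partition, the three column spaces are nonzero and pairwise orthogonal in $\mathbb R^3$. They are therefore lines. Write $M_i=x_i\xi_i^{\mathsf T}$ with unit vectors $x_i,\xi_i$. Then $|\langle x_i,x_j\rangle|=\|Y_{V,ij}\|\le b_{ij}$ for every edge. ∎

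### A.4 Proof of Lemma 8

*Pentagon blocks.* Index the pentagon by $\mathbb Z_5$. Call a position $(p,q)$ a *side* if $p-q=\pm1$ and a *chord* if $p-q=\pm2$. Let $F_0,F_1,F_2$ be the eigenspaces of $C$ for $2,\alpha,\beta$. Over $\mathbb C$, the space $F_j$ is spanned by $\chi_{\pm j}$, where $\chi_j=(\omega^{jp})_p$ and $\omega=e^{2\pi\mathrm i/5}$.

For a real $5\times5$ matrix $D$, put $D^\pm(k)=\sum_{p\pm q=k}D_{pq}$. Then
$$\chi_j^{\mathsf T}D\chi_{\pm j}=\sum_kD^\pm(k)\,\omega^{jk}. \tag{3}$$
So the three compressions of $D$ to $F_0,F_1,F_2$ determine $D^+$ and $D^-$, and conversely.

Suppose the lemma fails. Then there are $\eta_\nu\to0$ and $(z_\nu,y_\nu)\to(z,y)\notin\mathcal T$, together with symmetric Metzler matrices $X_\nu\to X$. These have spectrum $P_{\eta_\nu}(z_\nu,y_\nu)$ and diagonal at least $d$. We show that $(z,y)\in\mathcal T$.

*The limit is $X^0$.* The matrix $X$ is cospectral with $X^0$. Comparing traces shows that its diagonal is $d$. The numbers $w_c(\alpha-2)$ and $w_c(\beta-2)$ are all distinct, since $(\alpha-2)/(\beta-2)$ is irrational.

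Let a component of $X$ have $n_c$ diagonal entries $-2w_c$, and let these two eigenvalues have multiplicities $n_c'$ and $n_c''$ in it. Its trace gives
$$\sum_cw_c(4n_c-5n_c'-5n_c'')+\sqrt5\sum_cw_c(n_c'-n_c'')=0.$$
Both sums vanish. By (1), we get $n_c=5k_c$ and $n_c'=n_c''=2k_c$ for integers $k_c\ge0$. The eigenvalue $0$ then has multiplicity $\sum_ck_c$, which must be $1$.

So the component is $w_c(A-2I)$, where $A$ is nonnegative, has zero diagonal and is cospectral with $C$. Since $\operatorname{tr}A^3=0$ and $\operatorname{tr}A^5=10$, the graph of $A$ is a chordless 5-cycle whose weights have product $1$. Since $\operatorname{tr}A^2=10$, their squares sum to $5$. By the AM–GM inequality, all weights are $1$. After a permutation that preserves $d$, we thus have $X=X^0$.

*The deviation is $O(\eta_\nu)$.* Otherwise, we may assume that $\eta_\nu/\|X_\nu-X^0\|\to0$ and that $(X_\nu-X^0)/\|X_\nu-X^0\|$ tends to some $B\ne0$. This $B$ is nonnegative except possibly on the sides of its diagonal blocks. By Lemma 1, it compresses to zero on every eigenspace of $X^0$.

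The compression to the kernel shows that each off-diagonal block has entry sum zero, so it vanishes. Each diagonal block $D$ has $D^+=D^-=0$ by (3). From $D^-=0$, its diagonal entries and chords vanish. Then $2D_{p,p+1}=D^+(2p+1)=0$, so its sides vanish too. This contradicts $B\ne0$.

We may therefore assume that $(X_\nu-X^0)/\eta_\nu$ tends to a matrix $B$, with the same sign constraints. Let $Z$ be the compression of $B$ to the kernel of $X^0$, in the basis of normalised indicator vectors of the pentagons. Let $Y_c-\frac{\alpha w_c}2I$ be its compression to the eigenspace of $w_c(\alpha-2)$. By Lemma 1, $Z$ has spectrum $z$ and $Y_c$ has spectrum $y_c$. The compression to the eigenspace of $w_c(\beta-2)$ is $-\frac{\beta w_c}2I$. The matrix $Z$ is Metzler, so it remains to check (2).

*Diagonal blocks.* In the block of $B$ at $g=(i,c)$, let the averages over the diagonal, the sides and the chords be $f_0$, $f_1-w_c/2$ and $f_2$. We know that $f_0,f_2\ge0$. The traces of the compressions to $F_0,F_1,F_2$ give
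$$Z_{gg}+w_c=f_0+2f_1+2f_2,\qquad\tfrac12\operatorname{tr}Y_{c,ii}=f_0+\alpha f_1+\beta f_2,\qquad0=f_0+\beta f_1+\alpha f_2 .$$
As $\beta<0<\alpha$, the last equation gives $f_1\ge0$. The first inequality in (2) follows from $|\alpha|,|\beta|\le2$.

*Off-diagonal blocks.* Let $D\ge0$ be the block between $g=(i,c)$ and $g'=(j,c)$. Its entry sum is $5Z_{gg'}$, and it compresses to zero on $F_2$. Put $\zeta_\pm=\chi_1^{\mathsf T}D\chi_{\pm1}$. Fourier inversion in (3) gives
$$0\le5D^\pm(k)=5Z_{gg'}+2\operatorname{Re}(\zeta_\pm\omega^{-k}).$$
For some $k$, the real part is at most $-|\zeta_\pm|\cos(\pi/5)$. Since $2\cos(\pi/5)=1/\alpha$, we get $|\zeta_\pm|\le5\alpha Z_{gg'}$. In the unitary basis $\chi_{\pm1}/\sqrt5$, the four entries of $Y_{c,ij}$ have moduli $|\zeta_\pm|/5$. Thus $\|Y_{c,ij}\|\le2\alpha Z_{gg'}$. ∎

### A.5 Proof of Lemma 9

Suppose the claim fails. Then there are $\eta_\nu\to0$, lists $\lambda_\nu\to\lambda\notin\mathcal S(d)$, and symmetric nonnegative matrices $A_\nu\to A$ with spectra $T_{\eta_\nu}(\lambda_\nu)$.

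The limit $A$ has spectrum $(1,-a_i,a_i-1)_i$ and trace zero. Each component therefore has trace zero and Perron root $1$. The negative eigenvalues lie in $(-\frac23,-\frac13)$, so each component has exactly two. They sum to $-1$, so they are $-a_i$ and $a_i-1$ for one $i$.

Lemma 13 now applies with $s_i=-d_i$. It gives a symmetric Metzler matrix $H$ with spectrum $\lambda$ and
$$H_{ii}-d_i=\lim\operatorname{tr}(A_\nu)_{ii}/\eta_\nu\ge0.$$
Hence $\lambda\in\mathcal S(d)$, a contradiction. ∎

### A.6 Proof of Lemma 10

Let $(x_i)$ be an acute solution. All implicit constants below depend only on the graph and its partition.

*Two kinds of blocks.* Write $\kappa(p)=\cos(2\pi p/5)$, and let $\varphi=\sqrt{2/5}\,(\kappa(p))_p$. This is a unit vector in $F_1$. Let $S$ have the entry $\kappa(p+q)$ at each side $(p,q)$ and zeros elsewhere. For $s>0$ and $-s\le t\le2\alpha s$, define the nonnegative matrix
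$$R(s,t)_{pq}=\tfrac s5\big(1+\tfrac ts\kappa(p-q)\big)\big(1+\tfrac ts\kappa(p+q)\big),$$
and put $R(0,0)=0$. We have $S^+=2\kappa$, $S^-=0$ and $R(s,t)^\pm=s+t\kappa$. By (3), the compressions are as follows.

| | $F_0$ | $F_1$ | $F_2$ |
|---|---|---|---|
| $S$ | $0$ | $2\varphi\varphi^{\mathsf T}-I$ | $0$ |
| $R(s,t)$ | $s$ | $t\varphi\varphi^{\mathsf T}$ | $0$ |

*The base matrix.* Let $B^0$ have the diagonal blocks $-w_cC/2$. Between distinct ports $(i,c)$ and $(i,c')$, let it have the block $\mu_iv_{i,c}v_{i,c'}J/5$. All other blocks are zero. Put $X^*=X^0+\varepsilon_2B^0$.

On the vectors that are constant on each pentagon, $X^*$ acts as $\varepsilon_2\bigoplus_i\mu_i(v_iv_i^{\mathsf T}-I)$. On the copies of $F_1$ and $F_2$ in class $c$, it acts as the scalars $w_c(\alpha-2-\varepsilon_2\alpha/2)$ and $w_c(\beta-2-\varepsilon_2\beta/2)$. For small $\varepsilon_2$, its distinct eigenvalues are $\Omega(\varepsilon_2)$ apart.

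The kernel of $X^*$ has an orthonormal basis $u_1,\dots,u_N$, where $u_i$ equals $v_{i,c}/\sqrt5$ on each pentagon $(i,c)$ and vanishes elsewhere. The unit vector $u=N^{-1/2}\sum_iu_i$ is positive.

*The perturbation.* Put $\tau_{\{i\}}=0$ and $\tau_V=\frac12$. Let $B^1$ be the symmetric matrix whose only nonzero blocks are:

- $\tau_cS$ on the diagonal at $(i,c)$;
- for a non-edge $ij$, the block $R\big(1/(v_{i,V}v_{j,V}),\langle x_i,x_j\rangle\big)$ between $(i,V)$ and $(j,V)$;
- for an edge $e=ij$, the block $R\big(b_e/(2\alpha),\langle x_i,x_j\rangle\big)$ between $(i,V)$ and $(j,V)$, and the block $R(\tau_e/\alpha,2\tau_e)$ between $(i,e)$ and $(j,e)$.

All arguments of $R$ are admissible, because $v_{i,V}\le1$ and the solution is acute.

We compress $B^1+\varepsilon_0uu^{\mathsf T}$ to the eigenspaces of $X^*$.

- On the kernel, the choice of $\tau_e$ gives $J-I+\varepsilon_0J/N$. Its spectrum is $(N-1+\varepsilon_0,(-1)^{[N-1]})$.
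- On the copies of $F_1$ in class $c$, we get $\tau_c(2\,\Gamma_c\otimes\varphi\varphi^{\mathsf T}-I)$. Here $\Gamma_V$ is the Gram matrix of the $x_i$, and $\Gamma_c=J$ otherwise. The $x_i$ form $N/3$ orthonormal bases, so the nonzero spectrum of $\Gamma_V$ is $(N/3)^{[3]}$. In every case, the compression has spectrum $y_c(b)$.
- On all other eigenspaces, we get zero.

By Lemma 1, the spectrum of
$$X'=X^*+\varepsilon_1\varepsilon_2(B^1+\varepsilon_0uu^{\mathsf T})$$
is within $O(\varepsilon_1^2\varepsilon_2)$ of $\lambda:=P_{\varepsilon_2}(z_{\varepsilon_0,\varepsilon_1},\varepsilon_1y(b))$. Keep the eigenvectors of $X'$ and replace its eigenvalues by $\lambda$. The resulting matrix $X$ satisfies $\|X-X'\|=O(\varepsilon_1^2\varepsilon_2)$.

Every entry of $X'-\operatorname{diag}(d)$ is at least a positive constant times $\varepsilon_0\varepsilon_1\varepsilon_2$. Indeed, on the sides of the diagonal blocks the entries are close to $w_c$. Elsewhere, $X^*-\operatorname{diag}(d)$ and $B^1$ are nonnegative, while $uu^{\mathsf T}$ is positive. Since $\varepsilon_0\gg\varepsilon_1$, all entries of $X-\operatorname{diag}(d)$ are positive.

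*Adding the triangles.* Let $p=a_i+\varepsilon_3d_i>0$, $q=1-a_i$ and $s=\sqrt{q(p+q)/2}$. The matrix
$$\Delta_i=\begin{pmatrix}0&p&s\\p&0&s\\s&s&0\end{pmatrix}$$
has eigenvalues $1+\varepsilon_3d_i$, $-p$ and $-q$. Let $U$ be the $3m\times m$ block-diagonal matrix formed by the Perron vectors of the $\Delta_i$. Then
$$A=\bigoplus_i\Delta_i+\varepsilon_3\,U\big(X-\operatorname{diag}(d)\big)U^{\mathsf T}$$
is symmetric with positive entries. It acts as $I+\varepsilon_3X$ on the range of $U$, and as $\bigoplus_i\Delta_i$ on the orthogonal complement. Its spectrum is therefore $T_{\varepsilon_3}(\lambda)=\Lambda_\varepsilon(b)$. ∎
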